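# On the Dipole Spectrum of the Thomas–Fermi Fullerene in Bloch's Hydrodynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dipole oscillations of the Thomas–Fermi cloud around a charged spherical cage are reduced exactly to one second-order equation, with no shells and no cutoff. For every charge and radius the absorption is proved to be purely continuous, with infinitely many zeros. The multi-shell model obeys the sum rule exactly and converges to this spectrum. For large cages the line shape is obtained in closed form.

PACS numbers: 71.45.Gm, 36.40.Gk

The giant dipole resonance of C₆₀ [1,2] is a standard test for collective descriptions of valence electrons, the simplest of which is Bloch's hydrodynamics [3]. For atoms, its equations were solved numerically around the Thomas–Fermi density by Monaghan [4] and by Ball, Wheeler and Fireman [5], who found a continuum of modes for the neutral atom. For fullerene, closed solutions exist when the density is prescribed to be a two-dimensional film [6] or a uniform layer [7,8]. Self-consistent densities have been treated by simulation [9]. For metal spheres, the density tail is known to make computed spectra depend on the size of the box [10].

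Carazza [11] replaced the Thomas–Fermi density of the cage [12] by constants on shells of thickness $\Delta$, out to a radius $R$. He computed the discrete lines of this onion model, verified the sum rule to about ten percent, and expected it to be exact. He also stated, without proof, that the continuous problem is recovered in the limit. In this note I prove both statements and treat the continuous dipole problem directly. The main difficulty is that its equations are of fourth order, so undamped modes could lie inside the continuum. To my knowledge they have not been excluded before, nor has the large-cage line shape been found.

The model is as follows, in atomic units. A charge $Z$ is spread uniformly on the sphere $r=b$. The potential $\Phi$ and the electron density $\rho$ satisfy

$$
\nabla^2\Phi=4\pi\rho-\frac{Z}{b^2}\,\delta(r-b),\qquad \rho=\frac{(2\Phi)^{3/2}}{3\pi^2}. \tag{1}
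$$

From the static theory [13] I use that (1) has a unique positive solution vanishing at infinity. It is radial and continuous, with $\int\rho=Z$ and $r^4\Phi\to81\pi^2/8$. It follows that $\Phi$ increases inside the cage and decreases outside. Put $\kappa=d\rho/d\Phi=(3\rho/\pi^4)^{1/3}$.

A displacement $\boldsymbol\xi$ gives $\mathbf j=\rho\boldsymbol\xi$, a density fluctuation $n=-\nabla\cdot\mathbf j$, and a Coulomb potential $V$. The field $\nabla V$ is $4\pi$ times the longitudinal part of $\mathbf j$. Bloch's equations are $\ddot{\boldsymbol\xi}=-L\boldsymbol\xi$, where $L$ is the operator in $L^2(\rho\,d\mathbf r)$ of the closed form

$$
\mathcal U=\int\frac{|n|^2}{\kappa}\,d\mathbf r+\frac1{4\pi}\int|\nabla V|^2d\mathbf r , \tag{2}
$$

defined wherever it is finite. Let $\mathbf e$ be the unit vector along $z$. The distribution of oscillator strength $\mu$ is the spectral measure of $\sqrt L$ for $\mathbf e$. The polarizability at squared frequency $\lambda$ is

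$$
\alpha(\lambda)=\big(\mathbf e,(L-\lambda)^{-1}\mathbf e\big)=\int\frac{d\mu(\omega)}{\omega^2-\lambda}.
$$

The onion model has the same definitions, with $\rho$ replaced by its shell averages in $r<R$, normalized to $Z$ electrons, and by zero outside. The results are these.

**(A)** *The strengths $x_k$ of any onion model sum to $Z$. If $\Delta\to0$ and $R\to\infty$ in any manner, then $\sum_{\omega_k\le\omega}x_k\to\mu([0,\omega])$ uniformly in $\omega$, and $\max_kx_k\to0$.*

**(B)** *The exact polarizability is determined by the scalar equation (7) and the three linear conditions (8), (9) and (12).*

**(C)** *For all $Z,b>0$ one has $d\mu=S(\omega)\,d\omega$, with $S$ continuous for $\omega>0$. The function $S$ vanishes at a sequence of frequencies tending to infinity.*

**(D)** *Let $Zb^3\to\infty$, and put $\omega_0^2=4\pi\rho(b)$ and $k=\sqrt{10/3}\;\omega/\omega_0$. Then, weakly,*

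$$
\frac{d\mu}{Z}\longrightarrow\frac23\,\delta_0+\frac{80}{9\pi^2}\,\frac{dk}{k^3\,\big|kH^{(1)}_{5/6}(k)-2H^{(1)}_{11/6}(k)\big|^2}, \tag{3}
$$

*where $\delta_0$ is the unit mass at $k=0$ and $H^{(1)}_\nu$ is the Hankel function. In the finer variable $\omega^2b^3/Z$, the first term concentrates at the value $2/3$.*

I begin with the onion model. The kernel of $L$ consists of the fields with $\nabla\cdot\mathbf j=0$. Its orthogonal complement consists of the gradients $\nabla f$ with $f\in H^1(r<R)$, and contains $\mathbf e$. On this complement the spectrum is discrete, because $\mathcal U$ controls $\nabla\cdot(\rho\nabla f)$ in $L^2$ and the inverse of the Neumann operator is compact from $L^2$ to $H^1$.

For an eigenfunction, $f$ and the normal current are continuous, and the normal current vanishes at $R$. These are the conditions of Ref. [11]. The strengths defined there are $x_k=|(\mathbf e,\boldsymbol\xi_k)|^2$ for orthonormal modes $\boldsymbol\xi_k$. Parseval's identity gives $\sum x_k=\|\mathbf e\|^2=Z$.

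For the limit, use the variational formula

$$
\alpha(-\eta)=\sup_{\mathbf j}\Big\{2\int j_z-\eta\int\frac{|\mathbf j|^2}{\rho}-\mathcal U\Big\},\qquad \eta>0. \tag{4}
$$

Since $\rho'/\rho$ is bounded, the onion density and $\rho$ agree in $r<R$ up to a factor tending uniformly to 1. The same holds for $\kappa$. Hence the onion value of (4) agrees, up to a factor tending to 1, with the Thomas–Fermi supremum over currents supported in $r\le R$.

That supremum tends to the unrestricted one, because compactly supported currents are dense in the form domain. Indeed, if $\mathbf j$ is multiplied by a cutoff of scale $R$, the term containing the gradient of the cutoff contributes at most $CR^{-2}\sup(\rho/\kappa)\int|\mathbf j|^2/\rho$. So the Stieltjes transforms converge. All the measures have mass $Z$, and therefore they converge weakly. Once (C) is proved, the limiting distribution function is continuous. The convergence of the distribution functions is then uniform and their jumps tend to zero, which gives (A).

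I turn to the continuous problem. The reduction rests on conservation of momentum, which Takata [14] used to lower the order of the dipole equations of stars. Here the fixed cage exerts a force on the fluid, and this produces a source term and matching conditions. Define

$$
Q=-r^2\Phi',\quad s=\frac{Q}{r^3},\quad m=\frac{4\pi}3r^3\rho,\quad q=Q+m,\quad p=\frac{mr}{q^2},\quad w=\frac{4\pi\kappa r^4}{3q^2},
$$

$$
Hv=-\frac1w(pv')'+sv,\qquad \Omega^2=\frac{4\pi}{3}\rho(b).
$$

Subscripts $\pm$ denote limits at $b\pm0$, so that $q_+-q_-=Z$. Away from $b$ one has $q'=\frac{4\pi}3r^3\rho'$, so $q>0$ for $0<r<b$. Outside, $q>Q>0$. Differentiation gives

$$
s'=-\frac{3q}{r^4},\quad \Big(\frac1q\Big)'=ws,\quad \Big(\frac{m}{qr^3}\Big)'=-ws^2,\quad H1=s,\quad Hs=-2s^2. \tag{5}
$$

Let $\lambda=\omega^2$ with $\operatorname{Re}\omega>0$ and $\operatorname{Im}\omega>0$, and let $(L-\lambda)\boldsymbol\xi=-E\mathbf e$. Then $\lambda\boldsymbol\xi=\nabla(n/\kappa+W)$, where $W=V+Ez$. By symmetry $\boldsymbol\xi=\nabla(y(r)\,r\cos\vartheta)$. Dropping the factor $\cos\vartheta$ from $n$ and $W$, the equations become

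$$
n=-\rho'y-\frac{(r^4\rho y')'}{r^3},\qquad \lambda ry=\frac n\kappa+W,\qquad \big(r^4(W/r)'\big)'=-4\pi r^3n. \tag{6}
$$

By elliptic regularity the fields are smooth at the origin, and $y,y',n$ are continuous at $b$. Put

$$
d=\frac{4\pi}3\int_0^r\rho\,(r^3y)'\,dr,\qquad g=m(ry)'-d,\qquad u=d+Qy .
$$

Then $d(\infty)=(\mathbf e,\boldsymbol\xi)=-\alpha E$, and

$$
u'=qy',\qquad g'=-\tfrac{4\pi}3r^3n,\qquad r^4(W/r)'=3g .
$$

The first equation in (6) can be written $(mry')'=-wq^2[n/(\kappa r)-sy]$. Since $pu'=mry'/q$, it gives $Hu=qn/(\kappa r)-sg$. Therefore $F=(\lambda-H)u$ satisfies

$$
F'=\lambda qy'-\frac{q'n}{\kappa r}-q\Big(\lambda y'-\frac{3g}{r^4}\Big)-\frac{3qg}{r^4}+sg'=0 .
$$

Inside the cage $F=0$, as one sees by letting $r\to0$. Call its value outside $\lambda D$. With $v=u$ inside and $v=u-D$ outside, we obtain

$$
(H-\lambda)v=0\quad(r<b),\qquad (H-\lambda)v=-Ds\quad(r>b). \tag{7}
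$$

The continuity of $y'$ gives the first condition,

$$
(qpv')_+=(qpv')_-=:P . \tag{8}
$$

The quantity $\sigma=qy-u=my-d$ is also continuous at $b$, where $g=\sigma+P$. Forming $q_-F_+-q_+F_-$ eliminates $n$ and leaves $\lambda q_-D=Z[(\lambda+\Omega^2)\sigma+\Omega^2P]$. In terms of $\tau=\sigma-q_-D/Z$, this is the second condition,

$$
(\lambda+\Omega^2)\tau+\Omega^2\Big(P+\frac{q_-D}{Z}\Big)=0,\qquad \tau=\frac{q_-v_+-q_+v_-}{Z}. \tag{9}
$$

Near the origin $q\asymp r^5$ and $p,w\asymp r^{-6}$, so the Frobenius exponents of (7) are 0 and 7. As $u=O(r^3)$, we have $v=B\varphi$ inside. Here $\varphi\sim r^7$ is entire in $\lambda$, and real for real $\lambda$.

Outside it is convenient to use homology variables, as in the theory of polytropes [15]. Put $a=-r\Phi'/\Phi>0$ and $h=3q/Q>3$. With a dot now denoting $r\,d/dr$,

$$
\begin{gathered}
\dot a=a(a+2-h),\qquad \dot h=(h-3)\big(h-\tfrac32a\big),\qquad \dot s=-hs,\\
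\frac{\dot p}p=4+\frac{3a}2-\frac{9a}h,\qquad \frac{\dot w}w=4+\frac{5a}2-\frac{9a}h .
\end{gathered} \tag{10}
$$

From $Q=\int_r^\infty4\pi r^2\rho\,dr$ and the asymptotics of $\Phi$, we get $(a,h)\to(4,6)$ at infinity. There $s\asymp r^{-6}$, $q\asymp r^{-3}$, $p\asymp r^4$ and $w\asymp r^8$. The Liouville substitution

$$
t=\int_b^r(w/p)^{1/2}dr\asymp r^3,\qquad \tilde v=(pw)^{1/4}v
$$

turns $H$ into $-d^2/dt^2+O(t^{-2})$. The potential is integrable. So the homogeneous equation has a Jost solution $\chi$, with $\tilde\chi\sim e^{i\omega t}$, which is continuous in $\omega$ up to the positive real axis.

By (5), a particular solution of (7) outside is $(D/\lambda)(s-2U)$, where $(\lambda-H)U=s^2$. Write $U=s^2/\lambda+G$. The equation for $\tilde G$ has a source $O(t^{-5})$. Iteration with the kernel $e^{i\omega|t-t'|}/2i\omega$ on a sufficiently distant half-line gives a bounded solution, again continuous up to real $\omega>0$.

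For $\operatorname{Im}\omega>0$, two substitutions in this integral equation show that $\tilde G$ and $d\tilde G/dt$ are $O(t^{-4})$. For real $\omega$, subtracting a multiple of $\chi$ leaves the solution of the Volterra equation from infinity. That solution is real and obeys the same bounds, and $U$ will mean this choice on the real axis. In both cases

$$
U=s^2/\lambda+O(r^{-15}),\qquad U'=O(r^{-13}). \tag{11}
$$

For $\operatorname{Im}\omega>0$, exponential growth of $v'=qy'$ is excluded because $\boldsymbol\xi$ has finite norm. Thus

$$
v=\frac D\lambda(s-2U)+A\chi\qquad(r>b).
$$

It follows that $y'=O(r^{-4})$ and $D=d(\infty)=-\alpha E$. Moreover $n/(\kappa r)=(\lambda v+sg)/q\to0$, so that $W/r\to\lambda y(\infty)$. This limit is $E$, since $\nabla V\in L^2$. Integrating $y'=v'/q$ by parts gives the third condition,

$$
\frac E\lambda=\frac DZ+\frac{\tau}{q_+}-Y,\qquad Y=\int_b^\infty wsv\,dr . \tag{12}
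$$

Equations (8), (9) and (12) are a linear system for $A,B,D$. Green's identity and (5) give

$$
\lambda Y=\big[p(sv'-s'v)\big]_++\int_b^\infty ws^2(D-2v)\,dr .
$$

The boundary term at infinity is $O(r^{-3})$, and the last integral converges absolutely, even for real $\omega$. So the system extends continuously to real $\omega>0$.

The central step is to show that this system is nonsingular at every real $\omega>0$. It depends on the following sign property.

*For every $\lambda>0$, the function $U$ is positive on $[b,\infty)$.*

To prove it, I first show that

$$
\frac h3<a<h-\frac53\qquad(r\ge b). \tag{13}
$$

On the line $a=h/3$, Eq. (10) gives $3\dot a-\dot h=-\frac76h(h-3)<0$. On the line $a=h-\frac53$ it gives $\dot a-\dot h=\frac12(h-\frac{11}3)^2+\frac29>0$. So if either inequality failed at some radius, it would fail at all larger radii. This is impossible, because the limit $(4,6)$ satisfies both strictly.

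Now consider the following function of Pohozaev type [16]:

$$
M=\frac ra\Big[\frac12pU'^2+\frac12w(\lambda-s)U^2-ws^2U\Big]+pUU' .
$$

Using $(pU')'+w(\lambda-s)U=ws^2$ and (10), the terms in $UU'$ and those linear in $U'$ cancel from $M'$. What remains is

$$
aM'=\frac{c_1}2\,pU'^2+\frac{c_2\lambda+c_3s}2\,wU^2+(c_1+2)\,ws^2U, \tag{14}
$$

$$
c_1=h-5-\frac a2+\frac{9a}h,\qquad c_2=h+3-\frac a2-\frac{9a}h,\qquad c_3=\frac a2+\frac{9a}h-3 .
$$

By (13) and $h>3$, we have $9a/h>3$ and $h-a/2>7/3$. Hence $c_1>0$ and $c_3>0$. Also

$$
2hc_2=2h(h+3)-a(h+18)>h^2-\tfrac{31}3h+30>0 .
$$

By (11), $U$ is positive for large $r$ and $M\to0$. Suppose that $U$ had a last zero $r_0\ge b$. Then (14) gives $M'>0$ beyond $r_0$, so that $M(r_0)<0$. But at $r_0$ the definition gives $M=rpU'^2/(2a)\ge0$. This proves the sign property.

Take now any solution of the linear system at real $\omega$. By (7), the derivative of $\operatorname{Im}(\bar vpv')$ outside is $ws\operatorname{Im}(\bar vD)$. Therefore

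$$
\omega|A|^2=\frac{\operatorname{Im}(\bar v_+P)}{q_+}+\operatorname{Im}(\bar YD).
$$

Since $\varphi$ is real, $\operatorname{Im}(\bar v_-P)=0$. Insert $v_+=(Z\tau+q_+v_-)/q_-$ and (12). The terms containing $\tau$ combine into a multiple of $\operatorname{Im}[\bar\tau(P+q_-D/Z)]$, which vanishes by (9). Thus

$$
\omega^3|A|^2=-\operatorname{Im}(\bar ED). \tag{15}
$$

Suppose that $E=0$, so that $A=0$. If also $D=0$, then $v=0$ outside, and (8) and (9) give $v_-=v'_-=0$, hence $B=0$. Otherwise normalize $D=\lambda$, so that $v=s-2U$ outside. Eliminating $\tau$ between (9) and (12) gives

$$
\lambda\Big(Y-\frac{\Omega^2}{q_+}\Big)+\Omega^2\big(Y+(pv')_+\big)=\frac{\lambda^2}Z .
$$

By (5), the first bracket is $-2\int_b^\infty wsU\,dr$. Integrating $(pv')'=wsv+2\lambda wU$ shows that the second is $-2\lambda\int_b^\infty wU\,dr$. We would then have

$$
-2\int_b^\infty w\,(s+\Omega^2)\,U\,dr=\frac\lambda Z ,
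$$

which contradicts $U>0$.

The system is therefore nonsingular on and near the positive real axis. It determines $\alpha=-D/E$ there, and elsewhere by analyticity. This proves (B). It also shows that $\alpha$ has continuous boundary values. Stieltjes inversion and (15) give $d\mu=S\,d\omega$ for $\omega>0$, with the continuous density

$$
S(\omega)=\frac{2\omega}\pi\operatorname{Im}\alpha=\frac{2\omega^4}\pi\Big|\frac AE\Big|^2 . \tag{16}
$$

There is no mass at $\omega=0$. Indeed $\mathbf e$ is the limit of the gradients of cut-off versions of $z$, so it is orthogonal to the kernel of $L$.

To find zeros of $S$, take $D=\lambda$ and $v=s-2U$ outside, and let (8) and (9) define $P$ and $v_-$. These are real and continuous in $\omega$. As $\omega\to\infty$, the Volterra equation gives $U(b),U'(b)\to0$. Hence $P\to-3\Omega^2$ and $v_-\to q_-/b^3>0$, so that $P/v_-$ is eventually bounded.

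By Sturm's oscillation theorem, $\varphi(b)$ vanishes at a sequence of values of $\lambda$ tending to infinity. Between consecutive ones, $(qp\varphi'/\varphi)_-$ runs from $+\infty$ to $-\infty$, because its $\lambda$-derivative is $-q_-\int_0^bw\varphi^2dr/\varphi(b)^2$. In every sufficiently high interval it therefore equals $P/v_-$ somewhere. There we have a solution with $A=0$, and its $E$, given by (12), is nonzero by nonsingularity. By (16), $S$ vanishes at that frequency. This completes (C), and with it (A).

I now apply the model to large cages. The scaling $\Phi(r)\mapsto b^4\Phi(br)$ sends $(Z,b,\omega)$ to $(Zb^3,1,\omega b^3)$, so we may take $b=1$ and $Z\to\infty$. Write $\Phi(1)=c\,\varepsilon^{-4}$ with $c=225\pi^2/8$. A bound on $\Phi(1)=\max\Phi$ would, by (1), bound $Z=\Phi'_--\Phi'_+$. Hence $\varepsilon\to0$.

Put $r=1+\varepsilon x$ and $\Psi(x)=\Phi(r)/\Phi(1)$. From here on primes denote $x$-derivatives. For $x\neq0$,

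$$
\Psi''+2\varepsilon\Psi'/r=20\Psi^{3/2},\qquad 0<\Psi\le\Psi(0)=1 .
$$

By compactness, $\Psi$ converges in $C^1_{\rm loc}$ on each closed half-line to the only bounded solution of the limiting problem. This is the known profile $(1+|x|)^{-4}$ of a charged plane [17]. The jump of $\Psi'$ gives $Z\sim8c\,\varepsilon^{-5}=\frac25\varepsilon\omega_0^2$.

The probability measure $d\nu=4\pi r^2\rho\,dr/Z$ thus has a density tending pointwise to $\frac52(1+|x|)^{-6}$. The limit has mass one, so the convergence holds in $L^1$. Angular brackets will denote averages over $\nu$.

Write $\boldsymbol\xi=X\cos\vartheta\,\mathbf e_r-T\sin\vartheta\,\mathbf e_\vartheta$, and put $J=\Psi^{3/2}X$ and $K=\Psi^{3/2}T$. After rescaling $\boldsymbol\xi$, formula (4) becomes

$$
1-\frac{\eta\,\alpha(-\eta)}Z=\min\Big\{\frac13\big\langle(X-1)^2+2(T-1)^2\big\rangle+\frac{\mathcal U}{\eta Z}\Big\}. \tag{17}
$$

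The radial part of the Coulomb potential is

$$
V=\frac{Z}{3r^2}\int_0^r(X+2T)\,d\nu-\frac{2Zr}3\int_r^\infty\frac{X-T}{r_1^3}\,d\nu(r_1).
$$

The Coulomb term of (2) equals $\int\mathbf j\cdot\nabla V$. It follows that $\mathcal U=\mathcal U_0+\mathcal U_1$ exactly, with

$$
\mathcal U_0=\frac{\varepsilon\omega_0^4}3\int\Big\{\frac{[J'+2\varepsilon(J-K)/r]^2}{30\,\Psi^{1/2}}+J^2\Big\}r^2dx,
$$

$$
\mathcal U_1=-\frac{4Z^2}9\iint_{r<r_1}\frac{(X+2T)(r)\,(X-T)(r_1)}{r_1^3}\,d\nu(r)\,d\nu(r_1).
$$

Minimizers of (17) have bounded $\langle X^2+T^2\rangle$, so they converge weakly along subsequences. The part of $\mathcal U_1$ with $r_1<\frac12$ is the value of $\mathcal U_1$ for the current truncated to that ball. It is the difference between the Coulomb term and the $J^2$ term of that current, and each lies between 0 and $4\pi\rho(\frac12)\|\boldsymbol\xi\|^2$. This is $o(Z^2)$, because $\rho$ increases inside and $\nu(\frac12<r<\frac34)\to0$. In the remaining part $r_1^{-3}\le8$. Its kernel, weighted by the square roots of the densities, therefore converges in Hilbert–Schmidt norm. So $\mathcal U_1/Z^2$ is bounded and passes to weak limits.

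In each of the two regimes below, weak lower semicontinuity gives the lower bound for the limit of (17). Fixed smooth, compactly supported $J$ and $K$, which are dense in the limiting problem, give the upper bound.

First let $\eta=\gamma Z$ with $\gamma>0$ fixed. In (17) the integral in $\mathcal U_0$ then has a coefficient of order $1/\varepsilon$, which forces $X=0$ in the limit. For trial fields with $J=0$ it contributes only $O(\varepsilon)$. The limit of (17) is

$$
\frac13+\min_T\Big\{\frac23\langle(T-1)^2\rangle+\frac4{9\gamma}\langle T\rangle^2\Big\}=1-\frac23\,\frac{\gamma}{\gamma+2/3}.
$$

In the variable $\omega^2/Z$, the measure $\mu/Z$ thus converges vaguely to a mass $2/3$ at the point $2/3$. This is the last assertion of (D).

Next let $\eta=\gamma\omega_0^2$. Now $\mathcal U_1$ contributes $O(\varepsilon)$, the limiting minimizer has $T=1$, and $\mathcal U_0$ contributes

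$$
\frac5{6\gamma}\int\Big\{\frac{(1+|x|)^2}{30}J'^2+J^2\Big\}dx .
$$

Consequently

$$
\frac{\omega_0^2}{Z}\,\alpha(-\gamma\omega_0^2)\to\frac2{3\gamma}+\frac13\beta(-\gamma). \tag{18}
$$

Here $\beta(\zeta)=5\int_0^\infty J\,dx$, where $J$ is the decaying solution of

$$
-\tfrac1{30}\big((1+x)^2J'\big)'+J-\zeta(1+x)^6J=1,\qquad J'(0)=0 .
$$

The function $(1+x)^{-6}$, which represents a rigid translation, is annihilated by the first two terms. Hence $J=-(1+x)^{-6}/\zeta+C\psi$, with

$$
\psi=(1+x)^{-1/2}H^{(1)}_{11/6}\big(k(1+x)^3\big),\qquad k^2=\tfrac{10}3\zeta,\quad \operatorname{Im}k>0,\qquad C=-\frac6{\zeta\psi'(0)} .
$$

Green's identity with $(1+x)^{-6}$ gives $30\zeta\int_0^\infty\psi\,dx=\psi'(0)+6\psi(0)$. The recurrence for Hankel functions gives $\psi'(0)=3\mathcal D$, where $\mathcal D=kH^{(1)}_{5/6}(k)-2H^{(1)}_{11/6}(k)$. So

$$
\beta(\zeta)=-\frac1\zeta-\frac{kH^{(1)}_{5/6}(k)}{\zeta^2\,\mathcal D}.
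$$

For $k>0$ the Wronskian relation reads $\operatorname{Im}\big(H^{(1)}_{11/6}\overline{H^{(1)}_{5/6}}\big)=-2/(\pi k)$. It shows that $\mathcal D\ne0$ and that $\operatorname{Im}\beta=4/(\pi\zeta^2|\mathcal D|^2)$. By its variational definition, $\beta$ is the Stieltjes transform of a probability measure. That measure has no mass at zero, since the planar form has no kernel. It is therefore

$$
\frac1\pi\operatorname{Im}\beta\,d\zeta=\frac{80}{3\pi^2}\frac{dk}{k^3|\mathcal D|^2}.
$$

Together with (18), this proves (3).

The frequency $\omega^2=2Z/3b^3$ is that of the film model [6], and the division into a tangential and a radial plasmon is familiar from the uniform layer [7]. Here both follow from the self-consistent density. The radial plasmon also acquires a definite profile, with no adjustable thickness or damping constant. For C₆₀, with $Z=240$ and $b=6.6$, the tangential formula gives 20.3 eV, near the observed giant resonance [2], and $k=1$ corresponds to about 30 eV. These figures are only indicative, since $\varepsilon\approx0.5$ for this molecule and I have not bounded the error in (D).

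Statements (A), (B) and (C) hold for C₆₀ with no further approximation. They show that the discreteness of the spectrum in Ref. [11] is due to the wall at $R$. As the shells are refined and the wall recedes, no line keeps a finite strength, although $S$ may still have narrow peaks.

The reduction relies on translation invariance and so is special to the dipole. Whether higher multipoles of the cage can have undamped modes remains open. Exchange and gradient corrections change the tail of the density, and would require a different analysis at infinity.
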